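\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\EQ}{\mathbf{E}_{\mathbf{Q}}}
\newcommand{\EP}{\mathbf{E}_{\mathbf{P}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Long Time Approximation of a Stochastic Schr\"odinger Equation:
Sharp Rates in the Poisson Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic Schr\"odinger equations of jump type are limits of repeated quantum
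measurements with time step $1/n$. The usual convergence theorems concern a fixed time
interval $[0,T]$.

In this article we study how the pathwise error depends on $T$, in any finite dimension
and for any number of counters. The error is always $O(T/n)$. If the counting record
distinguishes the stationary states, it is $O(\sqrt T/n)$ in the Skorohod distance, so
that the approximation remains valid for $T=o(n^2)$. Both rates are optimal. Finally, we
give a necessary and sufficient condition on the equation for all its discrete models to
admit a coupling with mean error $O(1/n)$ at all times.
\end{abstract}

\section*{Introduction}

A quantum system on $\mathbb{C}^d$, $d\geq2$, which is monitored by $m\geq1$ photon
counters, is described by the \textit{jump Belavkin equation}
\begin{equation}\label{belavkin}
d\rho_t=L(\rho_{t-})\,dt+\sum_{j=1}^m\left[\frac{\JJ_j(\rho_{t-})}{\Tr[\JJ_j(\rho_{t-})]}
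-\rho_{t-}\right]\Big(dN^j_t-\Tr[\JJ_j(\rho_{t-})]\,dt\Big).
\end{equation}
Here $N^j$ counts the clicks of the $j$-th detector and has intensity
$\Tr[\JJ_j(\rho_{t-})]$. The \textit{model} consists of a Hermitian matrix $H$ and of
arbitrary matrices $C_1,\ldots,C_m$, and
$$\JJ_j(\rho)=C_j\rho C_j^\star,\qquad G=-iH-\frac12\sum_jC_j^\star C_j,\qquad
L(\rho)=G\rho+\rho G^\star+\sum_j\JJ_j(\rho).$$

For a qubit with one counter, Pellegrini \cite{Pel} solved (\ref{belavkin}) and obtained
its solution as the limit of a Markov chain $(\rho^n_k)$ of indirect measurements, in the
scaling of Attal and Pautrat \cite{AP}. His final theorem is the convergence in
distribution in the Skorohod space on $[0,T]$. It is derived from a coupling estimate
\begin{equation}\label{old}
\E\Big[\max_{k\leq nT}\Vert\rho_{k/n}-\rho^n_k\Vert\Big]\leq\frac{R(T)}{n},
\end{equation}
where $R(T)$ comes from the Gronwall Lemma and is exponential in $T$. Convergence in every
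finite dimension, without a rate, is proved in \cite{Pel2}. By comparing generators,
Kolokoltsov \cite{Kol1} bounded the error on $C^2$ test functions by
$\kappa(T)/\sqrt n$, and he has recently extended the derivation, with rates, to infinite
dimension \cite{Kol2}. These results concern a fixed horizon. For the averaged state and
for the law of the record, it is familiar that local errors accumulate at most linearly
(see for instance \cite{GW}); this reaches times $T=o(n)$.

The question addressed here is for how long the discrete trajectory actually follows the
continuous one. For discrete models which are accurate to first order, we prove the
following.
\begin{itemize}
\item Without any assumption, (\ref{old}) holds with $R(T)=cT$ (Theorem \ref{linear}).
\item If different stationary states produce different laws of the counting record, the
mean Skorohod distance on $[0,T]$, for states and counts together, is at most
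$c\sqrt T/n$ (Theorem \ref{sqrt}). This applies as soon as the stationary state is
unique, and also as soon as the trajectories purify. The rate is optimal for every such
model in which some stationary state produces clicks (Theorem \ref{lower}).
\item If the stationary state is unique and the trajectories purify, one coupling on
$[0,\infty)$ gives $\sup_{t\geq0}\E\Vert\rho_t-\rho^n_{\fl{nt}}\Vert_1\leq c/n$
(Theorem \ref{uniform}). Both conditions are necessary for this to hold for all discrete
models (Theorem \ref{necessary}).
\end{itemize}
The last two statements are the main results. The matrices $C_j$ may be singular, the
initial state may be mixed, and the stationary states need not be faithful. For qubits
the hypothesis of the second statement is also necessary (Theorem \ref{qubit}); we do not
claim this for $d>2$.

A coupling which keeps each click in its own mesh interval cannot go beyond times of
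order $n$, since by then some interval has received two clicks. We therefore move the
clicks slightly, by sampling without replacement. On a unit interval the two measurements
then become two random matrices, defined on one probability space, at distance $O(1/n)$.
Next we remove the first order part of their overlap by a change of basis and by a phase
which depends on the record. The hypothesis of the second statement is what makes this
linear problem solvable.

Several ingredients come from elsewhere. The alternative between $T$ and $\sqrt T$ is that
between Heisenberg and standard scaling in quantum statistics. For ergodic quantum Markov
processes, the correction by a change of basis and a constant phase appears in the work of
Gu\c{t}\u{a}, Kiukas, Catana and Bouten \cite{CBG,GK}; see \cite{CG} for several
stationary states. The recursion in Proposition \ref{comparison} is close to that of
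\cite{KGAD}. For the uniform estimate we use the exterior square and the leading singular
vector as do Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP1,BFPP2} in their study of
invariant measures. A spectral gap on pure states is proved in \cite{BHP}, and rates of
purification and of filter stability in \cite{BAGG}. Perturbations of invariant measures
are studied in \cite{ZYZCW} for particular discrete time models. The contraction in a
truncated distance follows \cite{HMS}, and its use for perturbed chains is standard
\cite{RS}.
\bigskip

The plan is the following. Section 1 presents the discrete model. Section 2 recalls the
linear form of (\ref{belavkin}) and introduces the hypotheses. Section 3 contains the
couplings and the three upper bounds. Section 4 proves their optimality and ends with the
case of a qubit.

\section{The discrete model}

\subsection{Repeated measurements}

\begin{df}
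A scheme of mesh $1/n$ is a family $K=(K_0,\ldots,K_m)$ of $d\times d$ matrices with
$\sum_jK_j^\star K_j=I$. Its defect is
$$\ep=\frac1n+n\Big\Vert K_0-I-\frac Gn\Big\Vert+\sum_{j=1}^m\Vert\sqrt nK_j-C_j\Vert.$$
\end{df}

The discrete quantum trajectory is the following Markov chain. Given $\rho^n_k$, the
outcome $j$ occurs with probability $\Tr[K_j\rho_k^nK_j^\star]$, and then
$\rho^n_{k+1}=K_j\rho^n_kK_j^\star/\Tr[K_j\rho_k^nK_j^\star]$. The vector
$N^n_k\in\mathbb{N}^m$ counts the outcomes $1,\ldots,m$ among the first $k$ steps.

The asymptotic assumption of \cite{AP,Pel} gives $\ep\to0$. The basic example uses a probe
$\mathbb{C}^{m+1}$ with basis $(f_0,\ldots,f_m)$ and
$$K_j(n)=(I\otimes f_j^\star)\exp\Big(-\frac inH\otimes I+\frac1{\sqrt n}\sum_{l=1}^m
\big(C_l\otimes f_lf_0^\star-C_l^\star\otimes f_0f_l^\star\big)\Big)(I\otimes f_0).$$
We call it the \textit{standard scheme}. The matrix $K_0(n)$ is even in $n^{-1/2}$ and the
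others are odd, so its defect is $O(1/n)$. The rates announced in the introduction are
those of schemes with $\ep=O(1/n)$.

Throughout, $c$ denotes a constant which depends only on the model and may change from one
occurrence to the next. In particular it does not depend on $n$, $T$, the scheme or the
initial state. Our upper bounds are trivial for $\ep>1$, so we assume $\ep\leq1$ in their
proofs.

\subsection{States and couplings}

We write $\Vert\cdot\Vert$, $\Vert\cdot\Vert_1$, $\Vert\cdot\Vert_2$ for the operator,
trace and Hilbert--Schmidt norms. A $d\times d$ matrix $X\neq0$ defines the state
$\pi(X)=XX^\star/\Vert X\Vert_2^2$. The Bures distance
$$b(\rho,\sigma)=\min\{\Vert X-Y\Vert_2:\ XX^\star=\rho,\ YY^\star=\sigma\}$$
is a metric on the states, bounded by $\sqrt2$. The H\"older and triangle inequalities give
\begin{equation}\label{bures}
\Vert\rho-\sigma\Vert_1\leq2\,b(\rho,\sigma),\qquad
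b(\pi(X),\pi(Y))\leq\frac{2\Vert X-Y\Vert_2}{\Vert X\Vert_2}.
\end{equation}

Let $f,g$ be probability densities with respect to a probability $\Q$. Their
\textit{maximal coupling} is a pair $(\omega,\omega')$ with laws $f\Q$ and $g\Q$, together
with an event, called success, on which $\omega=\omega'$. The law of $\omega$ restricted
to success is $(f\wedge g)\Q$. If $f=\Vert X\Vert_2^2$ and $g\geq\Vert Y\Vert_2^2$ for
random matrices $X,Y$, the probability of failure is
\begin{equation}\label{failure}
\EQ(f-g)_+\leq2\,\EQ\big[\Vert X\Vert_2\Vert X-Y\Vert_2\big]
\leq2\big(\EQ\Vert X-Y\Vert_2^2\big)^{1/2}.
\end{equation}

\section{The continuous model}

\subsection{The linear form of the equation}

Under a reference probability $\Q$, let $N^1,\ldots,N^m$ be independent Poisson processes
of intensity one. If the clicks in $(s,t]$ occur at times $t_1<\cdots<t_\nu$ and have types
$j_1,\ldots,j_\nu$, put
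$$A_{s,t}=e^{m(t-s)/2}\,e^{(t-t_\nu)G}C_{j_\nu}\cdots e^{(t_2-t_1)G}C_{j_1}e^{(t_1-s)G}.$$
The matrices $e^{uG}$, $u\geq0$, are contractions, so $\Vert A_{s,t}\Vert\leq c^{\nu+1}$
when $t-s\leq1$. Let $L^\star(X)=G^\star X+XG+\sum_jC_j^\star XC_j$. The Dyson expansion
reads
\begin{equation}\label{dyson}
\EQ[A_{s,t}\,x\,A_{s,t}^\star]=e^{(t-s)L}(x),\qquad
\EQ[A_{s,t}^\star XA_{s,t}]=e^{(t-s)L^\star}(X).
\end{equation}
As $L^\star(I)=0$, the process $t\mapsto\Tr[A_{s,t}\,x\,A_{s,t}^\star]$ is a
$\Q$-martingale for every matrix $x$.

We use the classical description of the solution of (\ref{belavkin}), see \cite{Dav,BB}.
Let $X_0X_0^\star=\rho_0$ and $X_t=A_{0,t}X_0$, and let $\PP$ have density
$\Vert X_t\Vert_2^2$ with respect to $\Q$ on the events prior to $t$. Then, under $\PP$,
the process $(\pi(X_t),N_t)$ has the law of the solution $(\rho_t,N_t)$. Indeed, between
two clicks the solution has the form $\pi(e^{sG}X)$, and the total intensity is
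$-\frac d{ds}\log\Vert e^{sG}X\Vert_2^2$.

\subsection{Identifiability, ergodicity and purification}

A state $\sigma$ is \textit{stationary} if $L(\sigma)=0$. Let $\OO$ be the smallest linear
space of matrices which contains $I$ and is stable under the maps
$\mathcal{G}(X)=G^\star X+XG$ and $\JJ_j^\star(X)=C_j^\star XC_j$. This is the observable
space of filtering theory \cite{vH}. We consider three conditions.
\begin{description}
\item[(Id)] If $\sigma,\sigma'$ are stationary states and $\Tr[\sigma X]=\Tr[\sigma'X]$ for
all $X\in\OO$, then $\sigma=\sigma'$.
\item[(Erg)] There is only one stationary state.
\item[(Pur)] No orthogonal projector $\Pi$ of rank two satisfies
$\Pi\OO\Pi=\mathbb{C}\Pi$.
\end{description}
Clearly (Erg) implies (Id). By the next lemma, (Id) says that the law of the record
determines the stationary state, a type of condition used in \cite{ABP}, and (Pur) is the
absence of dark subspaces in the sense of \cite{MK}.

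\begin{lem}\label{observable}
The matrices $A_{0,t}^\star A_{0,t}$ belong to $\OO$. Conversely, if
$\Tr[A_{0,1}\,x\,A_{0,1}^\star]=0$ $\Q$-almost surely, then $\Tr[xX]=0$ for all $X\in\OO$.
\end{lem}
\begin{pf}
If $s_0,\ldots,s_\nu$ are the lengths of the intervals without click, then
$$e^{-mt}A_{0,t}^\star A_{0,t}=e^{s_0\mathcal{G}}\JJ^\star_{j_1}e^{s_1\mathcal{G}}\cdots
\JJ^\star_{j_\nu}e^{s_\nu\mathcal{G}}(I)\in\OO.$$
Under the hypothesis on $x$, the martingale property and continuity show that the trace of
$x$ against this matrix vanishes whenever $s_i\geq0$ and $\sum s_i\leq1$. The partial
derivatives of these matrices at $s=0$ span $\OO$.
\end{pf}

The following facts are standard.

\begin{lem}\label{stationary}
If $x$ is Hermitian and $L(x)=0$, its positive and negative parts satisfy $L(x_\pm)=0$. The
support of a stationary state is invariant under $G$ and the $C_j$.
\end{lem}
\begin{pf}
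The identity $x=e^{tL}(x_+)-e^{tL}(x_-)$ writes $x$ as a difference of positive matrices
whose traces add up to $\Vert x\Vert_1$. This characterizes $x_\pm$. Next, let $\Pi$ project
on the kernel of a stationary state $\sigma$. From
$0=\Pi L(\sigma)\Pi=\sum_j\Pi C_j\sigma C_j^\star\Pi$ we get $\Pi C_j\sigma=0$, and then
$0=\Pi L(\sigma)=\Pi G\sigma$.
\end{pf}

The restrictions of $G$ and the $C_j$ to such a support still satisfy
$G+G^\star+\sum_jC_j^\star C_j=0$. They define the \textit{restricted model}, which has the
same trajectories for initial states carried by this support.

\begin{pr}\label{spectrum}
Under (Id), the only eigenvalue of $L$ on the imaginary axis is $0$. Under (Erg),
$e^{tL}(\rho)$ converges exponentially fast to the stationary state, uniformly over the
states $\rho$.
\end{pr}
\begin{pf}
Suppose that $L(x)=i\lambda x$ with $x\neq0$ and $\lambda\in\mathbb{R}\setminus\{0\}$. Let
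$\sigma$ be the Ces\`aro limit of $e^{tL}(I/d)$; it is a stationary state. Write
$x=y+iy'$ with $y,y'$ Hermitian. We have
$$\pm(y\cos\lambda t-y'\sin\lambda t)=\pm e^{tL}(y)\leq\Vert y\Vert\,e^{tL}(I).$$
Multiplying by $1+\cos\lambda t$ and averaging in time gives
$\pm y\leq4d\Vert y\Vert\sigma$. The same holds for $y'$, so $x$ is carried by the support
of $\sigma$. The restricted model inherits (Id), by Lemma \ref{observable}. We may thus
assume that $\sigma$ is invertible.

Choose $X$ with $L^\star(X)=i\lambda X$ and $\Tr[\sigma X^\star X]=1$. Then
$L^\star(X^\star)=-i\lambda X^\star$, and
$$L^\star(X^\star X)=L^\star(X^\star X)-L^\star(X^\star)X-X^\star L^\star(X)
=\sum_j[X,C_j]^\star[X,C_j].$$
Taking the trace against $\sigma$ shows that $X$ commutes with the $C_j$. Likewise so does
$X^\star$. The eigenvalue equations become $GX=X(G-i\lambda)$ and
$GX^\star=X^\star(G+i\lambda)$. Hence $X^\star X$ and its square root $|X|$ commute with
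$G$ and the $C_j$. It follows that $\sigma_1=X\sigma X^\star$ and $\sigma_2=|X|\sigma|X|$
are stationary states. With $A=A_{0,1}$ we have $AX=e^{-i\lambda}XA$, so
$$\Tr[A\sigma_1A^\star]=\Tr[X^\star XA\sigma A^\star]=\Tr[A\sigma_2A^\star].$$
Lemma \ref{observable} and (Id) give $\sigma_1=\sigma_2$. But
$\Tr[G\sigma_1]=\Tr[G\sigma_2]-i\lambda$, a contradiction.

Under (Erg), the kernel of $L$ has dimension one by Lemma \ref{stationary}. As the semigroup
is bounded, $0$ is a simple eigenvalue and all the others have negative real part.
\end{pf}

Let $a_1(A)\geq a_2(A)$ be the two largest singular values of a matrix $A$, and put
$$\gamma_k=\EQ[a_1(A_{0,k})a_2(A_{0,k})]=\EQ\Vert\wedge^2A_{0,k}\Vert.$$
The decay of $\gamma_k$ is known from \cite{BFPP1,BFPP2}. We include a short proof under
our form of the hypothesis.

\begin{pr}\label{wedge}
Under (Pur), we have $\gamma_k\to0$, and (Id) holds.
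\end{pr}
\begin{pf}
Let $A=A_{0,1}$ and let $x,y$ be orthonormal. Then
$\Vert Ax\wedge Ay\Vert\leq\frac12(\Vert Ax\Vert^2+\Vert Ay\Vert^2)$, with equality only if
the compression of $A^\star A$ to the plane of $x,y$ is scalar. This does not hold almost
surely, by (Pur) and Lemma \ref{observable} applied to the traceless matrices carried by
the plane. So $\EQ\Vert Ax\wedge Ay\Vert<1$. By compactness and homogeneity there is
$\kappa<1$ with $\EQ\Vert Ax\wedge Ay\Vert\leq\kappa\Vert x\wedge y\Vert$ for all $x,y$.
Iterating, and summing over pairs of basis vectors, we get
$\gamma_k\leq\binom d2\kappa^k$.

If (Id) fails, Lemma \ref{stationary} gives stationary states $\sigma_1,\sigma_2$ which
agree on $\OO$ and have orthogonal invariant supports. Let $f_k$ be the common value of
$\Tr[A_{0,k}\sigma_iA_{0,k}^\star]$. The restriction of $A_{0,k}$ to each support has norm
at least $\sqrt{f_k}$. Hence $\gamma_k\geq\EQ f_k=1$ for all $k$, which is excluded.
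\end{pf}

\section{Couplings and approximation theorems}

We compare the processes $Z_t=(\rho_t,N_t)$ and $Z^n_t=(\rho^n_{\fl{nt}},N^n_{\fl{nt}})$ in
the norm $|(\rho,N)|=\Vert\rho\Vert_1+\sum_j|N^j|$. Unless otherwise stated they have the
same initial state. The Skorohod distance, truncated at one, is
$$d_T(Z,Z^n)=1\wedge\inf_\lambda\,\sup_{t\leq T}
\Big(|\lambda(t)-t|+|Z_t-Z^n_{\lambda(t)}|\Big),$$
where $\lambda$ runs over the increasing homeomorphisms of $[0,T]$. We denote by $W_T$ the
infimum of $\E[d_T(Z,Z^n)]$ over all couplings.

\subsection{Comparison of two products and the linear bound}

The next proposition takes the place of the Gronwall Lemma.

\begin{pr}\label{comparison}
Let $(A_k,B_k)$ be independent copies, under $\Q$, of a pair of random matrices $(A,B)$
with $\EQ[A^\star A]\leq I$ and $\EQ[B^\star B]=I$. Let
$\Vert X_0\Vert_2=\Vert Y_0\Vert_2=1$, $X_k=A_kX_{k-1}$, $Y_k=B_kY_{k-1}$ and
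$D_k=X_k-Y_k$. For an integer $p$, put
$$\alpha=\Vert\EQ[B^\star A]-I\Vert,\qquad\beta=\EQ\Vert A-B\Vert^2,\qquad
r=\Vert D_0\Vert_2+2p\alpha+\sqrt{p\beta}.$$
Then $\EQ\Vert D_\kappa\Vert_2^2\leq r^2$ for every stopping time $\kappa\leq p$.
\end{pr}
\begin{pf}
Since $D_{k+1}=B_{k+1}D_k+(A_{k+1}-B_{k+1})X_k$, the conditional expectation of
$\Vert D_{k+1}\Vert_2^2$ given the first $k$ steps is at most
$$\Vert D_k\Vert_2^2+2\alpha\Vert D_k\Vert_2\Vert X_k\Vert_2+\beta\Vert X_k\Vert_2^2.$$
Let $u^2<\infty$ be the supremum of $\EQ\Vert D_\kappa\Vert_2^2$ over the stopping times
$\kappa\leq p$. We sum over $k<\kappa$ and use $\EQ\Vert X_k\Vert^2_2\leq1$. This gives
$u^2\leq\Vert D_0\Vert_2^2+2p\alpha u+p\beta$, hence $u\leq r$.
\end{pf}

We shall also use that a random variable $\xi\geq0$ whose tail at every $s>0$ is at most
$r^2/s^2$ has mean at most $2r$. For the first theorem, let $c_0=\max_j\Vert C_j\Vert$ and
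$$\eta=n\Vert K_0-e^{G/n}\Vert+\sum_{j=1}^m\ \sup_{0\leq s\leq1/n}
\Vert\sqrt nK_j-e^{(1/n-s)G}C_je^{sG}\Vert\ \leq\ c\,\ep.$$

\begin{thm}\label{linear}
For every model, every scheme and every $T\geq1$, there is a coupling such that
$$\E\Big[1\wedge\max_{k\leq nT}|Z_{k/n}-Z^n_{k/n}|\Big]\leq(30+20c_0)\,\eta\,T.$$
\end{thm}
\begin{pf}
We may assume $\eta\leq1$. Let $h=1/n$. Under $\Q$, the interval $(0,h]$ contains no click
with probability $e^{-mh}$, and a single click, of given type $j$, with probability
$he^{-mh}$. In these two cases put $A=A_{0,h}$ and, respectively, $B=e^{mh/2}K_0$ and
$B=e^{mh/2}\sqrt nK_j$. If there are several clicks put $A=B=0$. Then
$\EQ[A^\star A]\leq I$ and $\EQ[B^\star B]=I$. As $\Vert K_0\Vert\leq1$ and
$\Vert\sqrt nK_j\Vert\leq1+c_0$, we have
$$\alpha=\Vert\EQ[B^\star(A-B)]\Vert\leq(1+c_0)\eta h,\qquad\beta\leq\eta^2h.$$
Apply Proposition \ref{comparison} with $p=\fl{nT}$ and $X_0=Y_0=\sqrt{\rho_0}$, so that
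$r\leq(3+2c_0)\eta T$.

Under $\PP'=\Vert Y_p\Vert_2^2\,\Q$, the states $\pi(Y_k)$ and the counts form the discrete
trajectory. The density of $\PP$ on $[0,ph]$ is at least $\Vert X_p\Vert_2^2$. By
(\ref{failure}), the maximal coupling of $\PP'$ and $\PP$ fails with probability at most
$2r$. On success no mesh interval has two clicks and the counts agree on the grid. By
(\ref{bures}), the states then differ by at most $4\xi$, where
$\xi=\max_{k\leq p}\Vert D_k\Vert_2/\Vert Y_k\Vert_2$. Let $\kappa$ be the first $k$ with
$\Vert D_k\Vert_2>s\Vert Y_k\Vert_2$. Then
$$s^2\,\PP'(\xi>s)=s^2\,\EQ\big[\Vert Y_\kappa\Vert_2^2\,;\,\kappa\leq p\big]
\leq\EQ\Vert D_{\kappa\wedge p}\Vert_2^2\leq r^2.$$
The mean error is therefore at most $2r+8r$.
\end{pf}

\textbf{Remark:} This proof uses neither $d$ nor $\Vert H\Vert$. It applies on a separable
Hilbert space with $H$ self-adjoint and the $C_j$ bounded, the trajectory being defined as
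in Section 2.1.

\textbf{Remark:} On the grid, the order $T/n$ cannot be improved, even under (Erg). If
$m=1$ and $C_1$ is unitary, $N$ is a Poisson process. For $1\leq T\leq n$, some mesh
interval then contains two clicks with probability of order $T/n$, and $N^n$ cannot follow.
This is why we now move the clicks.

\subsection{Coupling on a unit interval}

Under $\Q$ we realize the clicks in $(0,1]$ as a list $\omega$ of $\nu$ independent uniform
points $u_1,\ldots,u_\nu$ with independent uniform types, where $\nu$ is Poisson with mean
$m$. We call $\omega$ a \textit{block}. As before, $t_1<\cdots<t_\nu$ are the ordered times
and $j_1,\ldots,j_\nu$ their types. From now on $A=A_{0,1}$. Note that $c^{\nu+1}$ is
integrable for every $c$.

Suppose $\nu\leq n$. For $i=1,\ldots,\nu$ in turn, select the
$\lceil(n-i+1)u_i\rceil$-th smallest element of $\{1,\ldots,n\}$ among those not yet
selected. Let $k_1<\cdots<k_\nu$ be the selected sites. Define a word
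$w=(w_1,\ldots,w_n)$ by $w_{k_i}=j_i$, the other letters being $0$. For $0\leq l\leq n$,
let $q(l)=\#\{i:k_i\leq l\}$ and
$$B=e^{m/2}\sqrt{\frac{n!}{(n-\nu)!}}\;K_{w_n}\cdots K_{w_1},\qquad
B^{(l)}=e^{ml/2n}\,n^{q(l)/2}\,K_{w_l}\cdots K_{w_1}.$$
If $\nu>n$ we put $B=0$.

\begin{df}
In a block with $\nu\leq n$, a pair $(t,l)\in[0,1]\times\{0,\ldots,n\}$ is matched if
$\#\{i:t_i\leq t\}=q(l)$ and $|t-l/n|\leq(\nu+2)/n$.
\end{df}

\begin{pr}\label{block}
\begin{enumerate}
\item For every word $v\in\{0,\ldots,m\}^n$, with $K_v=K_{v_n}\cdots K_{v_1}$, we have
$\EQ[B^\star B\,;\,w=v]=K_v^\star K_v$. In particular $\EQ[B^\star B]=I$.
\item If $\nu\leq n$, then $|k_i/n-t_i|\leq\nu/n$ for all $i$.
\item We have $\Vert A_{0,t}-B^{(l)}\Vert\leq\ep\,c^{\nu+1}$ for every matched pair, and
$\Vert A-B\Vert\leq\ep\,c^{\nu+1}$. In particular
$\delta:=(\EQ\Vert A-B\Vert^2)^{1/2}\leq c\,\ep$.
\end{enumerate}
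\end{pr}
\begin{pf}
Given $\nu\leq n$, the selected set is uniform and independent of $(j_1,\ldots,j_\nu)$. A
given word with $\nu$ nonzero letters thus has probability
$$e^{-m}\frac{m^\nu}{\nu!}\;m^{-\nu}\binom n\nu^{-1}=e^{-m}\frac{(n-\nu)!}{n!},$$
which proves 1. The site selected at step $i$ exceeds $\lceil(n-i+1)u_i\rceil$ by an amount
between $0$ and $i-1$, so it is within $i\leq\nu$ of $nu_i$. Sorting two lists does not
increase their uniform distance, which proves 2.

The matrices $K_0$ and $e^{sG}$ are contractions, and
$\Vert K_0-e^{G/n}\Vert\leq c\ep/n$. Hence
$$\Vert K_0^g-e^{sG}\Vert\leq c\ep+\Vert G\Vert\,|g/n-s|\qquad(0\leq g\leq n,\ s\geq0).$$
For a matched pair, both $A_{0,t}$ and $B^{(l)}$ alternate $q(l)+1$ factors of this kind
with $q(l)$ jump factors. By 2, corresponding durations differ by at most $(2\nu+3)/n$. The
jump factors $C_j$ and $\sqrt nK_j$ are bounded by $c$ and differ by at most $\ep$. The
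exponential prefactors differ by at most $c(\nu+2)/n$. Replacing the factors one at a time,
and using $1/n\leq\ep$, gives the first bound of 3.

If $\nu\leq n$, the pair $(1,n)$ is matched and
$B=\prod_{i<\nu}(1-i/n)^{1/2}B^{(n)}$, where the scalar is within $\nu^2/n$ of $1$. If
$\nu>n$, then $\ep\nu\geq1$ and $\Vert A\Vert\leq\ep\nu c^{\nu+1}$. This gives the second
bound.
\end{pf}

We use independent blocks $\omega_1,\omega_2,\ldots$ for the successive unit intervals, and
write $\nu_k,A_k,B_k,B_k^{(l)}$ for the corresponding objects. Let
$Y_0Y_0^\star=\rho_0^n$ and $Y_k=B_kY_{k-1}$. The law $\PP$ of the first $p$ blocks is
$\Vert X_p\Vert_2^2\,\Q$. By point 1, under $\Vert Y_p\Vert_2^2\,\Q$ the concatenated words
have exactly the law of the first $np$ discrete outcomes, and
\begin{equation}\label{discretestate}
\rho^n_{nk+l}=\pi\big(B^{(l)}_{k+1}Y_k\big).
\end{equation}

For $\theta\in[0,1]$, call a block \textit{$\theta$-regular} if $\nu\leq n$ and no click is
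within $(\nu+1)/n$ of $\theta$. In such a block, by point 2, a click before $\theta$
satisfies $\max(k_i,nt_i)<\fl{n\theta}$, and a click after $\theta$ satisfies
$k_i>n\theta$. So $(\theta,\fl{n\theta})$ is matched. Under $\PP$, the conditional density
of a block given the previous ones is at most $\Vert A\Vert^2\leq c^{\nu+1}$. Therefore
\begin{equation}\label{regular}
\EP(\nu_k+1)^2\leq c,\qquad
\PP(\omega_k\textrm{ is not $\theta$-regular})\leq
\EQ\Big[c^{\nu+1}\,\frac{\nu+2\nu(\nu+1)}n\Big]\leq\frac cn.
\end{equation}

\subsection{The square root bound}

For the pair $(A,B)$, the number $\beta$ of Proposition \ref{comparison} is $O(\ep^2)$, but
$\alpha$ is only $O(\ep)$. We now make $\alpha$ quadratic without changing the discrete
measurement.

\begin{pr}\label{gauge}
Assume (Id). There are a real function $\phi$ of the block and a Hermitian matrix $R$, with
$\sup|\phi|+\Vert R\Vert\leq c\ep$, such that $\tilde B=e^{i\phi}e^{iR}Be^{-iR}$ satisfies
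$$\EQ[\tilde B^\star\tilde B]=I,\qquad\EQ\Vert A-\tilde B\Vert^2\leq c\ep^2,\qquad
\Vert\EQ[\tilde B^\star A]-I\Vert\leq c\ep^2.$$
\end{pr}
\begin{pf}
For $\phi$ bounded and real and $R$ Hermitian, put
$$\Gamma(\phi,R)=\EQ[\phi\,A^\star A]+e^{L^\star}(R)-R.$$
We claim that $\Gamma$ is onto the Hermitian matrices. Let $x$ be Hermitian and orthogonal
to its range. Then $e^L(x)=x$, and $\Tr[AxA^\star]=0$ almost surely. The entire function
$(e^z-1)/z$ does not vanish on the spectrum of $L$, by Proposition \ref{spectrum}, so
$L(x)=0$. By Lemmas \ref{observable} and \ref{stationary}, $x_+$ and $x_-$ lie in the
kernel of $L$ and agree on $\OO$. In particular they have the same trace. Condition (Id)
gives $x_+=x_-$, that is, $x=0$. This proves the claim. Thus $\Gamma$ has a bounded linear
right inverse, which depends only on the model.

Since $\EQ[A^\star A]=\EQ[B^\star B]=I$, we have
$$\EQ[B^\star A]=I-\tfrac12\EQ[(A-B)^\star(A-B)]+iS$$
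with $S$ Hermitian and $\Vert S\Vert\leq\Vert\EQ[B^\star(A-B)]\Vert\leq\delta$. Choose
$(\phi,R)$ of size at most $c\ep$ with $\Gamma(\phi,R)=S$. The first two assertions are then
clear. For the third, expand the exponentials and replace $B$ by $A$ in the terms of first
order:
$$\tilde B^\star A=B^\star A+i\big(-\phi A^\star A+RA^\star A-A^\star RA\big)+E,\qquad
\Vert E\Vert\leq\ep^2c^{\nu+1}.$$
By (\ref{dyson}), the expectation is $I+i(S-\Gamma(\phi,R))+O(\ep^2)=I+O(\ep^2)$.
\end{pf}

\begin{thm}\label{sqrt}
Assume (Id), which is the case under (Erg) and also under (Pur). Then, for every scheme,
every initial state and every $T\geq1$,
$$W_T\leq c\,\ep\sqrt T.$$
Without any assumption on the model, $W_T\leq c\,\ep\,T$.
\end{thm}
\begin{pf}
Let $p=\lceil T\rceil$. As $W_T\leq1$, we may assume $\ep\sqrt p\leq1$. Suppose (Id), take
$X_0=Y_0=\sqrt{\rho_0}$ and put
$$\tilde Y_k=\tilde B_k\cdots\tilde B_1e^{iR}X_0,\qquad D_k=X_k-\tilde Y_k.$$
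The matrix $\tilde Y_k$ equals $e^{iR}Y_k$ up to a scalar of modulus one. Proposition
\ref{comparison} applies to $(A,\tilde B)$, with
$$r\leq c(\ep+p\ep^2+\ep\sqrt p)\leq c\,\ep\sqrt T.$$
We use the maximal coupling of the densities $\Vert X_p\Vert_2^2$ and
$\Vert Y_p\Vert_2^2=\Vert\tilde Y_p\Vert_2^2$. It fails with probability at most $2r$. On
success every block has $\nu_k\leq n$, and expectations restricted to success are bounded by
expectations under $\PP$.

\textit{The states.} Let $k<p$ and let $(t,l)$ be matched in the block $\omega_{k+1}$. By
(\ref{discretestate}), $\rho^n_{nk+l}=\pi(B^{(l)}_{k+1}e^{-iR}\tilde Y_k)$. Moreover
$$X_{k+t}-B_{k+1}^{(l)}e^{-iR}\tilde Y_k=A_{k,k+t}D_k
+\big(A_{k,k+t}-B^{(l)}_{k+1}e^{-iR}\big)\tilde Y_k.$$
We use (\ref{bures}), Proposition \ref{block} and the inequality
$\Vert X_{k+1}\Vert_2\leq c^{\nu_{k+1}+1}\Vert X_{k+t}\Vert_2$. They give
\begin{equation}\label{zetachi}
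\Vert\rho_{k+t}-\rho^n_{nk+l}\Vert_1\leq4\zeta+4\chi,
\end{equation}
where
$$\zeta=\max_{k<p}\ \sup_{k\leq u\leq k+1}\frac{\Vert A_{k,u}D_k\Vert_2}{\Vert X_u\Vert_2},
\qquad
\chi=\max_{k<p}\ \ep\,c^{\nu_{k+1}+1}\frac{\Vert\tilde Y_k\Vert_2}{\Vert X_{k+1}\Vert_2}.$$
For the second quantity, the density of $\PP$ cancels the denominator:
$$\EP[\chi^2]\leq\ep^2\sum_{k<p}\EQ\big[c^{\nu_{k+1}+1}\Vert\tilde Y_k\Vert_2^2\big]
\leq c\,\ep^2p.$$
For the first one, fix $s>0$. Let $E_k$ be the event that $k$ is the first index such that
$\Vert A_{k,u}D_k\Vert_2>s\Vert X_u\Vert_2$ for some $u\in[k,k+1]$, and let $\tau$ be the
infimum of these $u$. Both $\Vert X_u\Vert_2^2$ and $\Vert A_{k,u}D_k\Vert_2^2$ are right
continuous $\Q$-martingales on $[k,k+1]$. Optional stopping gives
$$s^2\,\PP(E_k)=s^2\,\EQ\big[\Vert X_\tau\Vert_2^2;E_k\big]
\leq\EQ\big[\Vert A_{k,\tau}D_k\Vert_2^2;E_k\big]
=\EQ\big[\Vert A_{k+1}D_k\Vert_2^2;E_k\big].$$
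Now $A_{k+1}D_k=D_{k+1}-(A_{k+1}-\tilde B_{k+1})\tilde Y_k$. Put $\kappa=k+1$ on $E_k$ for
$k<p$, and $\kappa=p$ elsewhere. This is a stopping time for the sequence of blocks. Summing
over $k$, we obtain
$$s^2\,\PP(\zeta>s)\leq2\,\EQ\Vert D_\kappa\Vert_2^2+2p\beta\leq4r^2.$$
Thus $\EP[\zeta+\chi]\leq4r+c\ep\sqrt p$.

\textit{The time change.} Let $\theta=T-p+1\in(0,1]$ and $l_\theta=\fl{n\theta}$. By
(\ref{regular}), at the cost of $c/n$ we may assume that the last block is
$\theta$-regular.

In each block except the last, define $s_0<s_1<\cdots<s_{n+1}$ by affine interpolation of
the values $s_0=0$, $s_{k_i}=t_i$ and $s_{n+1}=1$. Then $|s_l-l/n|\leq(\nu+1)/n$, and
$(t,l)$ is matched for $s_l\leq t<s_{l+1}$. In the last block, define
$s_0<\cdots<s_{l_\theta}$ in the same way from $s_0=0$, $s_{k_i}=t_i$ for $t_i<\theta$, and
$s_{l_\theta}=l_\theta/n$. The same properties hold, and $(t,l_\theta)$ is matched for
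$s_{l_\theta}\leq t\leq\theta$.

Let $\lambda$ be the piecewise affine map which fixes $0$ and $T$ and which, for each block
$\omega_{k+1}$, sends $k+s_l$ to $k+l/n$ for $1\leq l\leq n$ (for $1\leq l\leq l_\theta$ in
the last block). It is an increasing homeomorphism of $[0,T]$. By construction every time in
$[0,T]$ can be written $k+t$ with $\fl{n\lambda(k+t)}=nk+l$ and $(t,l)$ matched in
$\omega_{k+1}$. So the counts of $Z$ and $Z^n\circ\lambda$ coincide, and their states
satisfy (\ref{zetachi}). Finally $|\lambda(t)-t|\leq\max_{k\leq p}(\nu_k+1)/n$, and by
(\ref{regular}) this maximum has mean at most $c\sqrt p/n$.

Collecting the terms, we get $W_T\leq c(r+\ep\sqrt T)$, which proves the first bound.
Without (Id), the same proof applies with $\phi=0$ and $R=0$. Then $\alpha\leq\delta$ and
$r\leq c\ep T$.
\end{pf}

\subsection{A bound which is uniform in time}

To prevent errors from accumulating we need a contraction. It must hold for mixed states and
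for singular matrices. Put
$$\Phi(X,Y)=\min(\Vert X\Vert_2,\Vert Y\Vert_2)^2\;b(\pi(X),\pi(Y)),$$
with $\Phi=0$ if $X$ or $Y$ vanishes. The weight is that of the maximal coupling.

\begin{lem}\label{contraction}
For all matrices $X,Y,Y'$,
$$\Phi(X,Y')\leq\Phi(X,Y)+5\Vert X\Vert_2\Vert Y-Y'\Vert_2.$$
If $\Vert X\Vert_2=\Vert Y\Vert_2=1$, then for every matrix $M$,
$$\Phi(MX,MY)\leq8\,a_1(M)\,a_2(M)\,\Vert X-Y\Vert_2.$$
\end{lem}
\begin{pf}
The first inequality is clear if one of the matrices vanishes. Otherwise we use the triangle
inequality for $b$. Replacing $Y$ by $Y'$ changes the weight by at most
$2\Vert X\Vert_2\Vert Y-Y'\Vert_2$, and $b\leq\sqrt2$. The new weight is at most
$\Vert X\Vert_2\Vert Y'\Vert_2$, and
$b(\pi(Y),\pi(Y'))\leq2\Vert Y-Y'\Vert_2/\Vert Y'\Vert_2$. We conclude since
$2\sqrt2+2\leq5$.

For the second one, let $e=\Vert X-Y\Vert_2$ and
$\mu=\min(\Vert MX\Vert_2,\Vert MY\Vert_2)$, which we may assume positive. If
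$\mu\leq2a_2$, then (\ref{bures}) gives $\Phi(MX,MY)\leq2\mu a_1e\leq4a_1a_2e$.

Suppose $\mu>2a_2$. Write $M=a_1uv^\star+M'$ with $u,v$ unit vectors and
$\Vert M'\Vert=a_2$, and let $x=X^\star v$, $y=Y^\star v$. Both $a_1\Vert x\Vert$ and
$a_1\Vert y\Vert$ are at least $\mu-a_2\geq\mu/2$. Choose an orthonormal basis in which
$y=\Vert y\Vert(1,0,\ldots,0)$ and $x=\Vert y\Vert(z_1,z_2,0,\ldots,0)$. Define $U$ by
$$U^\star=\begin{pmatrix}z_1&-\bar z_2\\z_2&\bar z_1\end{pmatrix}
\oplus\frac{\Vert x\Vert}{\Vert y\Vert}I_{d-2}.$$
Then $U$ is a positive multiple of a unitary matrix, $U^\star y=x$, and
$\Vert U-I\Vert=\Vert x-y\Vert/\Vert y\Vert\leq e/\Vert y\Vert$. In particular
$\pi(MYU)=\pi(MY)$ and $v^\star(X-YU)=0$. As $\Vert y\Vert\leq1$,
$$\Vert MX-MYU\Vert_2=\Vert M'(X-YU)\Vert_2\leq\frac{2a_2e}{\Vert y\Vert}
\leq\frac{4a_1a_2e}\mu.$$
The result follows from (\ref{bures}).
\end{pf}

\begin{thm}\label{uniform}
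Assume (Erg) and (Pur). There are $c,c'>0$, depending only on the model, such that for every
scheme and all initial states $\rho_0,\rho_0^n$, some coupling on $[0,\infty)$ satisfies
\begin{equation}\label{alltime}
\E\Vert\rho_t-\rho^n_{\fl{nt}}\Vert_1\leq c\,\ep+c\,e^{-c't}\,b(\rho_0,\rho_0^n)
\qquad\textrm{for all }t\geq0.
\end{equation}
In particular, every invariant probability of the discrete trajectory is within $c\ep$ of
every invariant probability of (\ref{belavkin}), in the Wasserstein distance of order one.
\end{thm}
\begin{pf}
Let $V(\rho,\sigma)=1\wedge8b(\rho,\sigma)$ and
$\Delta_q=\sup_{\rho,\sigma}\Vert e^{qL}(\rho-\sigma)\Vert_1$. By Propositions
\ref{spectrum} and \ref{wedge}, we can fix an integer $q$ such that, with $p=2q$,
$$\gamma_p\leq1/32,\qquad\Delta_q+32\sqrt{\gamma_q}\leq1/2.$$
Replacing the factors one at a time gives, for every matrix $Y$,
\begin{equation}\label{telescope}
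\big(\EQ\Vert(A_k\cdots A_1-B_k\cdots B_1)Y\Vert_2^2\big)^{1/2}
\leq k\delta\Vert Y\Vert_2.
\end{equation}
We first construct a coupling of $p$ blocks, from initial states $\rho$ and $\sigma$, such
that
\begin{equation}\label{drift}
\E[V(\rho_p,\rho^n_{np})]\leq\tfrac12V(\rho,\sigma)+42\,p\,\delta.
\end{equation}
Write $b=b(\rho,\sigma)$ and choose $X_0,Y_0$ with $X_0X_0^\star=\rho$,
$Y_0Y_0^\star=\sigma$ and $\Vert X_0-Y_0\Vert_2=b$.

\textit{First case: $V(\rho,\sigma)<1$.} We take the maximal coupling of
$\Vert X_p\Vert_2^2$ and $\Vert Y_p\Vert_2^2$. By (\ref{failure}) and (\ref{telescope}), it
fails with probability at most $2(b+p\delta)$. By Lemma \ref{contraction} and
(\ref{telescope}),
$$\EQ[\Phi(X_p,Y_p)]\leq\EQ[\Phi(A_{0,p}X_0,A_{0,p}Y_0)]+5p\delta
\leq8\gamma_pb+5p\delta.$$
The left side of (\ref{drift}) is thus at most
$2(b+p\delta)+8(8\gamma_pb+5p\delta)\leq4b+42p\delta$, as required.

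\textit{Second case: $V(\rho,\sigma)=1$.} Let $M=A_{q,p}$. For the continuous trajectory
started at $\rho$, the last $q$ blocks have density $\Tr[Me^{qL}(\rho)M^\star]$. Replacing
$\rho$ by $\sigma$ changes this law by at most $\Delta_q$ in total variation. Passing then
to the discrete model changes it by at most $2p\delta$, by (\ref{failure}) and
(\ref{telescope}). We couple the last $q$ blocks of the two models maximally, and draw the
first $q$ blocks of each from its conditional law.

Write $M=a_1uv^\star+M'$ as above, in a measurable way. For matrices $Y'\neq0$ and $Y$,
(\ref{bures}) gives
$$\Vert Y'\Vert_2^2\;b(\pi(Y'),uu^\star)\leq2\Vert Y'\Vert_2\Vert Y'-a_1uv^\star Y\Vert_2
\leq2\Vert Y'\Vert_2\big(a_2\Vert Y\Vert_2+\Vert Y'-MY\Vert_2\big);$$
the first inequality is trivial if $a_1v^\star Y=0$. We apply this with
$(Y',Y)=(X_p,X_q)$ and with $(Y',Y)=(Y_p,Y_q)$. Under $\Q$ the last $q$ blocks are
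independent of $X_q$ and $Y_q$, and $\EQ[a_2^2]\leq\gamma_q$. By the Cauchy--Schwarz
inequality and (\ref{telescope}), the mean Bures distance from the final state to
$uu^\star$ is at most $2\sqrt{\gamma_q}$ in the continuous model, and at most
$2\sqrt{\gamma_q}+p\delta$ in the discrete one. On success the vector $u$ is the same for
both. The left side of (\ref{drift}) is thus at most
$\Delta_q+2p\delta+8(4\sqrt{\gamma_q}+p\delta)\leq\frac12+10p\delta$.

\textit{Intermediate times.} We claim that the same coupling satisfies
\begin{equation}\label{between}
\E\Vert\rho_t-\rho^n_{\fl{nt}}\Vert_1\leq c\,(V(\rho,\sigma)+\ep)\qquad(0\leq t<p).
\end{equation}
This is trivial in the second case. In the first one, write $t=k+\theta$ with $k=\fl t$, and
let $l=\fl{n\theta}$. The probability that the coupling fails or that $\omega_{k+1}$ is not
$\theta$-regular is at most $c(b+\ep)$. Outside this event $(\theta,l)$ is matched, and the
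error is at most
$$\frac{4\Vert X_t-B^{(l)}_{k+1}Y_k\Vert_2}{\Vert X_t\Vert_2}\leq
c^{\nu_{k+1}+1}\,\frac{\Vert X_k-Y_k\Vert_2+\ep\Vert Y_k\Vert_2}{\Vert X_t\Vert_2}.$$
The density of $\PP$ on $k+1$ blocks satisfies
$\Vert X_{k+1}\Vert_2^2\leq c^{\nu_{k+1}+1}\Vert X_t\Vert_2\Vert X_k\Vert_2$. So the
$\PP$-mean of the right side is at most
$$\EQ\Big[c^{\nu_{k+1}+1}\Vert X_k\Vert_2
\big(\Vert X_k-Y_k\Vert_2+\ep\Vert Y_k\Vert_2\big)\Big]\leq c\,(b+p\delta+\ep),$$
which proves (\ref{between}).

The two couplings depend measurably on $(\rho,\sigma)$. We repeat them on the intervals
$[ip,(i+1)p]$, each time from the current pair of states. By the Markov property this is a
coupling of the two trajectories on $[0,\infty)$. From (\ref{drift}),
$$\E[V(\rho_{ip},\rho^n_{nip})]\leq2^{-i}V(\rho_0,\rho_0^n)+84p\delta,$$
and (\ref{between}) gives (\ref{alltime}). For the last assertion, draw $\rho_0$ and
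$\rho_0^n$ from the invariant probabilities and let $t\to\infty$.
\end{pf}

\textbf{Remark:} The order $1/n$ is optimal as soon as $\rho_0^n=\rho_0$ and
$L(\rho_0)\neq0$. Indeed, just before time $1/n$ the chain has not moved, whereas
$\E[\rho_t]=e^{tL}(\rho_0)$.

\section{Optimality}

\subsection{The square root cannot be improved}

Let $\JJ=\sum_j\JJ_j$, and let $\bar N_t$ and $\bar N^n_k$ be the total numbers of clicks.
Since $\lambda(T)=T$ in the definition of $d_T$, we always have
\begin{equation}\label{endpoint}
d_T(Z,Z^n)\geq1\wedge|Z_T-Z^n_T|.
\end{equation}

\begin{thm}\label{lower}
Assume (Id), and assume that $\Tr[\JJ(\sigma)]>0$ for some stationary state $\sigma$. There
are an initial state, a constant $c'>0$ and a sequence of schemes with $\ep=O(1/n)$ such
that
$$W_T\geq\frac{\sqrt T}n\qquad\textrm{whenever }1\leq T\leq c'n^2.$$
\end{thm}
\begin{pf}
We can take $\sigma$ extremal among the stationary states, with
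$\ell=\Tr[\JJ(\sigma)]>0$, and we start from it. If $\sigma'$ is a stationary state carried
by the support of $\sigma$, then $\sigma\pm s(\sigma'-\sigma)$ are stationary states for
small $s$, so $\sigma'=\sigma$. The restricted model thus satisfies (Erg). The Dyson
expansion gives $\E[z^{\bar N_t}]=\Tr[e^{t(L+(z-1)\JJ)}(\sigma)]$. Hence
$\E[\bar N_t]=\ell t$ and, by Proposition \ref{spectrum},
$$\E[\bar N_t(\bar N_t-1)]=2\int_{0<u<v<t}\Tr\big[\JJ e^{(v-u)L}\JJ(\sigma)\big]du\,dv
=\ell^2t^2+O(t).$$
The intensity $\Tr[\JJ(\rho_t)]$ has mean $\ell$ and is bounded by
$\Lambda=\Vert\sum_jC_j^\star C_j\Vert$. By the Chebyshev inequality there is a constant
$c_1$ such that
$$\PP\big(|\bar N_t-\ell T|>c_1\sqrt T\big)\leq\frac\ell{2\Lambda}
\qquad(T\geq1,\ T\leq t\leq T+\sqrt T).$$
Let $g$ be the continuous function which increases affinely from $0$ to $1$ on
$[\ell T-c_1\sqrt T,\ell T+(c_1+1)\sqrt T]$ and is constant on each side. For
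$T\leq T'\leq T+\sqrt T$,
\begin{equation}\label{shift}
\E[g(\bar N_{T'})-g(\bar N_T)]=\int_T^{T'}\E\Big[\Tr[\JJ(\rho_t)]
\big(g(\bar N_t+1)-g(\bar N_t)\big)\Big]dt\geq c_2\,\frac{T'-T}{\sqrt T},
\end{equation}
where $c_2=\ell/(4c_1+2)$.

Let $a\geq1$ be an integer and let $1\leq T\leq n^2/(4a^2)$, so that $n\geq2a$. As a scheme
of mesh $1/n$ we use the standard matrices $K_j(n-a)$. For fixed $a$ its defect is
$O(1/n)$. Let $T'=nT/(n-a)$, so that $aT/n\leq T'-T\leq\sqrt T$. The count
$\bar N^n_{\fl{nT}}$ is also the count at time $T'$ of the standard scheme of mesh
$1/(n-a)$. Theorem \ref{sqrt} for the latter scheme and (\ref{endpoint}) give
$$\big|\E[g(\bar N^n_{\fl{nT}})]-\E[g(\bar N_{T'})]\big|\leq c_3\sqrt T/n,$$
with $c_3$ independent of $a$. By (\ref{endpoint}) and (\ref{shift}),
$$W_T\geq\E[g(\bar N^n_{\fl{nT}})]-\E[g(\bar N_T)]\geq(c_2a-c_3)\sqrt T/n.$$
It remains to choose $a\geq(1+c_3)/c_2$.
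\end{pf}

\subsection{Necessity of ergodicity and purification}

We use the following theorem of Maassen and K\"ummerer \cite{MK}. Suppose that no
orthogonal projector $\Pi$ of rank at least two satisfies
$\Pi K_v^\star K_v\Pi\in\mathbb{C}\Pi$ for all finite words $v$. Then
$\Tr[(\rho_k^n)^2]\to1$ almost surely as $k\to\infty$.

\begin{thm}\label{necessary}
Suppose that (Erg) or (Pur) fails. Then, arbitrarily close to any scheme, there is a scheme
of the same mesh for which, from some initial state and under every coupling,
$$\limsup_{t\to\infty}\E\Vert\rho_t-\rho^n_{\fl{nt}}\Vert_1\geq1.$$
Consequently, the estimate (\ref{alltime}) holds for all schemes if and only if (Erg) and
(Pur) hold.
\end{thm}
\begin{pf}
Suppose that (Erg) fails. By Lemma \ref{stationary} there are stationary states
$\sigma_1,\sigma_2$ with $\Vert\sigma_1-\sigma_2\Vert_1=2$. We regard a scheme as an
isometry $K:\mathbb{C}^d\to\mathbb{C}^{d(m+1)}$, with channel
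$\Psi(x)=\sum_jK_jxK_j^\star$. In an orthonormal basis $(e_i)$, let
$K^0_0=\sum_{i<d}e_ie_{i+1}^\star$, $K_1^0=e_1e_1^\star$, and $K_j^0=0$ for $j>1$. The
channel of this scheme satisfies $\Psi^d(x)=\Tr[x]e_1e_1^\star$, so $\Psi-\mathrm{id}$ has a
nonzero minor of order $d^2-1$.

Given a scheme $K$, write $K^0=e^SK$ with $S$ anti-Hermitian. Along the path of schemes
$e^{sS}K$ this minor is real analytic in $s$ and nonzero at $s=1$. It is therefore nonzero
for all small $s\neq0$. For such $s$ the channel has a single fixed state $\sigma'$, and the
Ces\`aro means of $\E[\rho^n_k]$ converge to $\sigma'$. Start from a state $\sigma_i$ with
$\Vert\sigma_i-\sigma'\Vert_1\geq1$. Since $\E[\rho_t]=\sigma_i$ for all $t$, the result
follows.

Suppose now that (Pur) fails for the projector $\Pi$, and start from $\Pi/2$. By Lemma
\ref{observable}, $A_{0,t}\Pi$ is a multiple of a partial isometry of rank two. So $\rho_t$
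is always half of a projector of rank two, and its distance in trace norm to every pure state
is at least $1$.

Write the column $(K_1,\ldots,K_m)$ as $U(I-K_0^\star K_0)^{1/2}$, where
$U:\mathbb{C}^d\to\mathbb{C}^{dm}$ is an isometry. Keeping $U$, replace $K_0$ by a nearby
contraction whose eigenvalues are nonzero and have distinct moduli. This gives a scheme as
close to $K$ as we wish. In any plane, take a unit vector $x$ for which
$\lim_k\Vert K_0^kx\Vert^{1/k}$ is maximal, and a unit vector $y$ whose coordinate along the
corresponding eigenvector vanishes. Then $\Vert K_0^ky\Vert/\Vert K_0^kx\Vert\to0$. The
theorem of Maassen and K\"ummerer applies, so $\rho_k^n$ approaches the set of pure states
almost surely. This concludes the proof.
\end{pf}

\subsection{The case of a qubit}

We return to the setting of \cite{Pel}, with any number of counters. Call the model
\textit{diagonal} if $H$ and the $C_j$ are diagonal in a common orthonormal basis. Call it
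\textit{unitary} if every $C_j$ is a multiple of a unitary matrix.

\begin{thm}\label{qubit}
Let $d=2$.
\begin{enumerate}
\item If the model is both diagonal and unitary, the bound $W_T\leq c\ep T$ is optimal:
there are an initial state and schemes with $\ep=O(1/n)$ such that $W_T\geq T/n$ for all
large $n$ and all integers $1\leq T\leq n$.
\item In every other case, $W_T\leq c\ep\sqrt T$ for all schemes and all $T\geq1$.
\item The estimate (\ref{alltime}) holds for all schemes if and only if the model is neither
diagonal nor unitary.
\end{enumerate}
\end{thm}
\begin{pf}
By Lemma \ref{stationary}, (Erg) fails exactly when two orthogonal lines are invariant under
$G$ and the $C_j$, that is, when the model is diagonal. Condition (Pur) fails exactly when
$\OO=\mathbb{C}I$, that is, when the model is unitary. Points 2 and 3 thus follow from
Theorems \ref{sqrt}, \ref{uniform} and \ref{necessary}.

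For point 1, we work in the diagonalizing basis. We have $\sum_jC_j^\star C_j=\Lambda I$.
Let $\Sigma=\mathrm{diag}(1,-1)$ and, for $n>\Lambda$,
$$U=\exp\Big(-\frac in\Big(H+\frac\Sigma n\Big)\Big),\qquad
K_0=\sqrt{1-\Lambda/n}\;U,\qquad K_j=\frac{C_jU}{\sqrt n}.$$
This is a scheme with defect $O(1/n)$. Start from the projector on $(1,1)/\sqrt2$. All the
matrices commute, so on the event $N_T=N^n_{nT}$ we have
$\rho^n_{nT}=e^{-iT\Sigma/n}\rho_Te^{iT\Sigma/n}$. The state $\rho_T$ is pure with diagonal
$(\frac12,\frac12)$, hence $\Vert\rho_T-\rho^n_{nT}\Vert_1=2\sin(T/n)\geq T/n$ on this
event. Outside it, $|Z_T-Z_T^n|\geq1$. By (\ref{endpoint}), $d_T(Z,Z^n)\geq T/n$ almost
surely under every coupling.
\end{pf}

\end{document}
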